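\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\PT}{\mathbf P_T}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The $a$-values of the Riemann zeta function at every distance to the right of the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the solutions of $\zeta(s)=a\neq0$ with $T<\Im s<2T$ and $\Re s>\sigma=1/2+h/\log T$. For large $h$ we show that the random Euler product predicts their number with a saving of $h^{-\sigma}$ in the error term, and we give the complete asymptotic expansion of the prediction. For bounded $h>0$, however small, we show that their number has order $T\log T\min\{1,\log(2+1/h)/\sqrt{\log\log T}\}$. The lower bounds hold as stated. The upper bounds contain one further term, which counts zeros off the critical line; for $\sigma=1/2+(\log T)^{-\theta}$ it can be omitted for every fixed $\theta\ne1$.
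\end{abstract}

\section{Introduction}

A basic problem in the value distribution of the Riemann zeta function is to locate the points at which it takes a given value. Fix a complex number $a\ne0$ and write $\rho_a=\beta_a+i\gamma_a$ for the $a$-values, that is, the roots of $\zeta(s)=a$ counted with multiplicity. Asymptotically $(T/2\pi)\log T$ of them have $T<\gamma_a<2T$, and $O(\log T)$ have $|\gamma_a-T|\le1$. Put
\[
N_a(\sigma;T,2T)=\#\{\rho_a:\ \beta_a>\sigma,\ T<\gamma_a<2T\},
\]
and let $N(\sigma;T,2T)$ count the zeros $\rho=\beta+i\gamma$ of $\zeta(s)$ in the same region.

Assuming the Riemann hypothesis (RH), Selberg showed that about half of the $a$-values lie to the left of the critical line at distance of order $\sqrt{\log\log T}/\log T$. He conjectured that one quarter lie to the right (see \cite{Sel,Ts}).

For fixed $1/2<\sigma<1$, the work of Borchsenius and Jessen \cite{BJ} gives $N_a(\sigma;T,2T)\sim c_a(\sigma)T$. To describe the constant, let $X(p)$ be independent and uniformly distributed on the unit circle, and let $\zeta(\sigma,X)=\prod_p(1-X(p)p^{-\sigma})^{-1}$. Then
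\[
c_a(\sigma)=-\frac{\mathcal M'(\sigma)+\one_{a=1}\log2}{2\pi},\qquad \mathcal M(\sigma)=\E\log|\zeta(\sigma,X)-a|.
\]
Lamzouri, Lester and Radziwi\l\l\ \cite{LLR} obtained the error term $O(T(\log T)^{-\sigma/2}\log\log T)$ for the count in a fixed strip $\sigma<\Re s<\sigma'<1$. Ha and Lee \cite{HL} moved to $\sigma_T(\theta)=1/2+(\log T)^{-\theta}$ and proved
\begin{equation}\label{HL}
N_a(\sigma_T(\theta);T,2T)=\frac{T(\log T)^\theta}{8\pi^{3/2}\sqrt{\theta\log\log T}}\Big(1+O\big((\log\log T)^{-1/4}\big)\Big)
\end{equation}
for $0<\theta<1/13$. The analogous problem for linear combinations of $L$-functions was studied by Hejhal \cite{He}, who found the order of magnitude for almost all combinations of two functions, and by Lamzouri and Lee \cite{LL}, who proved an asymptotic formula for small $\theta$. Lee \cite{Le} extended the underlying discrepancy bounds to $\sigma-1/2\ge(\log\log T)^2/\log T$.

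In this paper we allow $\sigma$ to be arbitrarily close to $1/2$. We always write
\[
\sigma=\tfrac12+\delta,\qquad h=\delta\log T,\qquad \lambda=\log(1/\delta),
\]
and we take $T$ to be large. Our three theorems are unconditional.

\begin{thm}\label{main}
Fix $a\ne0$ and $3/4<\sigma_0<1$. There are constants $h_0,C$ such that, for $h\ge h_0$ and $\sigma\le\sigma_0$,
\[
-\frac{CT}{\delta\sqrt\lambda\,h^{\sigma}}\le N_a(\sigma;T,2T)-c_a(\sigma)T\le\frac{CT}{\delta\sqrt\lambda\,h^{\sigma}}+N\big(\tfrac12+\tfrac\delta2;T,2T\big).
\]
The last term can be omitted if $h\ge5\log\log\log T$.
\end{thm}

\begin{thm}\label{small}
Uniformly for $0<h\le h_0$ we have
\[
\mathcal N\ll N_a(\sigma;T,2T)\ll\mathcal N+N\big(\tfrac12+\tfrac\delta2;T,2T\big),\qquad
\mathcal N=T\log T\,\min\Big\{1,\frac{\log(2+1/h)}{\sqrt{\log\log T}}\Big\}.
\]
\end{thm}

The main term in Theorem \ref{main} is described by the entire function
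\[
H(u)=2^{u^2/4}\prod_p\Big(1-\frac1p\Big)^{-u^2/4}\sum_{k\ge0}\binom{-iu/2}{k}^2p^{-k}.
\]

\begin{thm}\label{expansion}
For every fixed $K\ge1$, as $\delta\to0$,
\[
c_a(\sigma)=\frac1{8\pi^{3/2}\delta\sqrt\lambda}\Big(\sum_{0\le k<K}\frac{b_k(a)}{\lambda^k}+O(\lambda^{-K})\Big),\qquad
b_k(a)=\frac1{k!}\frac{d^{2k}}{du^{2k}}\big(H(u)|a|^{-iu}\big)\Big|_{u=0}.
\]
Here $b_0(a)=1$ and $b_1(a)=\frac12\log2+\frac12\sum_p\sum_{k\ge2}(k-1)k^{-2}p^{-k}-(\log|a|)^2$.
\end{thm}

The next two corollaries follow at once.

\begin{cor}\label{cortheta}
Fix $\theta>0$.
\begin{enumerate}
\item If $\theta<1$, then
\[
N_a(\sigma_T(\theta);T,2T)=c_a(\sigma_T(\theta))\,T\,\Big(1+O\big((\log T)^{-(1-\theta)/2}\big)\Big).
\]
In particular, \eqref{HL} holds, and its last factor has the asymptotic expansion $\sum_kb_k(a)(\theta\log\log T)^{-k}$.
\item If $\theta=1$, then $N_a(\sigma_T(\theta);T,2T)\gg T\log T/\sqrt{\log\log T}$. On RH this is the true order.
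\item If $\theta>1$, then $N_a(\sigma_T(\theta);T,2T)\asymp T\log T$.
\end{enumerate}
\end{cor}

\begin{cor}
For fixed $1/2<\sigma<1$ we have $N_a(\sigma;T,2T)=c_a(\sigma)T+O(T(\log T)^{-\sigma})$. On RH, the formula $N_a(\sigma;T,2T)\sim T/(8\pi^{3/2}\delta\sqrt\lambda)$ holds whenever $\delta\to0$ and $h\to\infty$, and it is false for every sufficiently small fixed $h$.
\end{cor}

The first assertion doubles the exponent in \cite{LLR}. We do not obtain an asymptotic formula for bounded $h$, and we do not prove Selberg's conjecture. Formula \eqref{exact} below shows that zeros off the line can really produce additional $a$-values, so the last term in Theorem \ref{main} cannot be dropped without further information on the zeros.

As in \cite{BJ,LLR,HL}, we start from Littlewood's lemma. The $a$-values come from those $t$ for which a short Euler product has modulus comparable to $|a|$. This event has probability about $\lambda^{-1/2}$, and every error term must keep that factor. The first step is therefore a comparison with the random model which is localized to this event. The second is a localized comparison of $\zeta(s)$ with its Euler product. We deduce it from a single mean value on the critical line by means of Poisson integrals.

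Several tools are borrowed. Band-limited test functions, and the monotonicity of $\arg\zeta$ on the critical line, were used by Selberg and Tsang \cite{Ts}. The frequency range $(\log T)^\sigma$ for fixed $\sigma$, and the use of Jensen's formula at the singularities, come from \cite{LLR}. Splitting the primes into blocks and truncating a Taylor series in each block is the method of Harper \cite{Ha} and of Radziwi\l\l\ and Soundararajan \cite{RS1}. Arguin and Bailey \cite{AB} use such a splitting to keep the factor $(\log\log T)^{-1/2}$ in large deviation bounds. Poisson majorants for $\log|\zeta|$ are classical; see \cite{Go} for a recent application to $\zeta(s)=f(s)$.

We prove Theorem \ref{expansion} in Section \ref{s:random}. The two steps above occupy Sections \ref{s:compare} and \ref{s:local}. Sections \ref{s:main} and \ref{s:small} contain the proofs of Theorems \ref{main} and \ref{small}.

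\medskip\noindent\textbf{Notation.}
The positive constants $c,C$, and implied constants, may depend on $a$ and $\sigma_0$. We put $d=1000$, choose a small constant $\kappa>0$, and then a large constant $h_0\ge2\kappa^{-4}$. The constants in Sections \ref{s:random} and \ref{s:compare} and in Lemma \ref{pointwise} do not depend on $h_0$, and $h_0$ is chosen in terms of these only. Until Section \ref{s:small} we assume $h\ge h_0/2$ and $\sigma\le(1+\sigma_0)/2$. We set
\[
Y=T^\kappa,\qquad L=(\kappa h)^\sigma,\qquad P(s,X)=-\sum_{p\le Y}\log(1-X(p)p^{-s}),\qquad P(s)=P(s,1).
\]
Thus $\kappa h\ge h^{3/4}$ and $h^{3/8}\le L\le h$. We write $\E_T$ for the average over $t\in[T,2T]$ and $\PT$ for the corresponding probability. Under $\E_T$ and $\PT$, functions of $X$ are evaluated at $X(p)=p^{-it}$.

The spectrum of a function is the support of its Fourier transform, taken with respect to the characters $e^{i\xi\cdot z}$. We put $x^+=\max(x,0)$, $\|z\|=\operatorname{dist}(z,2\pi i\mathbf Z)$ and
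\[
W(x)=\frac1{1+x^2},\qquad W_0(x)=\frac{x-\sin x}{x^3}.
\]
Then $W(x+y)\le2W(x)(1+y^2)$, $W_0\asymp W$, and $W_0$ has spectrum in $[-1,1]$.

\section{Estimates for the random Euler product}\label{s:random}

In this section we prove Theorem \ref{expansion} together with the following proposition.

\begin{prop}\label{smooth}
The variable $\log\zeta(\sigma,X)$ has a density $\ll\lambda^{-1/2}$ on $\mathbf C/2\pi i\mathbf Z$. The function $\mathcal M$ is twice continuously differentiable, and $\mathcal M''(\sigma)\ll\delta^{-2}\lambda^{-1/2}$.
\end{prop}

We need two lemmas. By Taylor's theorem, a real random variable with $\E Z=0$ and $|Z|\le1$ satisfies
\begin{equation}\label{basic}
|\E e^{iZ}|\le\exp(-\tfrac13\E Z^2).
\end{equation}

\begin{lem}\label{decay}
Let $0\le n\le d$ and $\xi\in\mathbf C^{n+1}$. Put $Z_p=-\Re\sum_{j=0}^n\bar\xi_j\delta^j\partial_\sigma^j\log(1-X(p)p^{-\sigma})$ and $\varphi_p(\xi)=\E e^{iZ_p}$. Then
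\[
\prod_p|\varphi_p(\xi)|\ll D(\xi):=\exp\big(-c\lambda\min(1,|\xi_0|^2)-c|\xi|^c\big).
\]
This remains true if two factors are omitted. If $|\xi|\le h^2$, it also holds for the product over $p\le Y$.
\end{lem}

\begin{proof}
Put $q(y)=\sum_j\bar\xi_j(-y)^j$. Then $\E Z_p=0$, $|Z_p|\ll|\xi|p^{-1/2}$ and $\E Z_p^2\ge\frac12|q(\delta\log p)|^2p^{-2\sigma}$.

Let $|\xi|\ge1$. Fix $0<\varepsilon<1$ with $(1+\varepsilon)\sigma_0<1$, and put $v=v_0+2\delta\log|\xi|$ with $v_0$ a large constant. If $\delta\log p\ge v$, then $|Z_p|\le1$. By equivalence of norms on polynomials of degree at most $d$, we have $|q|\gg|\xi|$ on a subinterval of $[v,(1+\varepsilon)v]$ of length $\gg v$. By Mertens' theorem, the primes with $\delta\log p$ in this subinterval give
\[
\sum\E Z_p^2\gg|\xi|^2e^{-2(1+\varepsilon)v}\gg|\xi|^{2-4(1+\varepsilon)\delta}\ge|\xi|^c.
\]
So \eqref{basic} bounds the product by $O(\exp(-c|\xi|^c))$, a bound which is trivial for $|\xi|\le1$. This suffices unless $\delta$ is small and $|\xi|\le\delta^{-1/4}$.

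In the remaining case we use the primes with $\delta^{-1/3}\le\log p\le\delta^{-1/2}$. They satisfy $|Z_p|\le1$, $|q(\delta\log p)|^2\ge\frac12|\xi_0|^2-O(\delta^{1/2})$ and $\sum p^{-2\sigma}\asymp\lambda$. This gives the bound $O(\exp(-c\lambda|\xi_0|^2))$, and we take the geometric mean of the two bounds.

Omitting a factor costs at most $e^{1/3}$ in these estimates. If $|\xi|\le h^2$, all the primes used are at most $Y$.
\end{proof}

We call $Q(X)=\sum_{p\le Y}\sum_{k\ge1}q(p^k)X(p)^k$ \emph{admissible} (for $\sigma$) if
\[
|q(p^k)|\le p^{-k/2-\delta/4}\quad\text{and}\quad\sum_p|q(p)|^2\le1.
\]
For example, $c\delta^jP^{(j)}(\sigma,X)$ is admissible for $1\le j\le d$. For $x_0\in\mathbf R$ and $z\in\mathbf C^{d+1}$ put
\[
\omega(z)=W(\Re z_0-x_0)(1+|z_1|^2+\dots+|z_d|^2)^d.
\]
All estimates involving $x_0$ are uniform in $x_0$ unless a range is specified.

\begin{lem}\label{anti}
Let $S=(P(\sigma,X),Q_1,\dots,Q_d)$ with admissible $Q_j$. Let $S_{\mathcal P}$ be the contribution to $S$ of a set $\mathcal P$ of primes $p\le Y$. Then $\E\,\omega(S_{\mathcal P})\ll(1+\sum_{p\in\mathcal P}p^{-2\sigma})^{-1/2}$.
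\end{lem}

\begin{proof}
If all $Q_j$ vanish, replace $W$ by $W_0$ and use Fourier inversion and \eqref{basic}. In general, distribute the primes of $\mathcal P$ alternately into two sets. The polynomial factor of $\omega$ is bounded by a constant times the sum of the corresponding factors for the two sets, and each of these has bounded expectation. For each of the two terms, condition on its set and apply the first case to the other set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth} and Theorem \ref{expansion}]
Take $n=0$ in Lemma \ref{decay} and put $\Phi_\sigma=\prod_p\varphi_p$. The bound for the density follows from Fourier inversion and
\begin{equation}\label{Dint}
\sum_{n\in\mathbf Z}\int_{\mathbf R}(1+u^2+n^2)D(u+in)\,du\ll\lambda^{-1/2}.
\end{equation}
For $z=x+iy$ let
\[
\Lambda(z)=\log|e^z-1|=x^+-\sum_{n\ne0}\frac{e^{-|nx|+iny}}{2|n|}.
\]
We have $x^+=\frac x2+\frac1{2\pi}\int(1-\cos ux)u^{-2}du$ and $\frac{e^{-|nx|}}{2|n|}=\frac1{2\pi}\int\frac{e^{iux}}{u^2+n^2}du$. So Parseval's identity gives
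\[
\mathcal M(\sigma)=\frac{\log|a|}2+\frac1{2\pi}\sum_{n\in\mathbf Z}\int_{\mathbf R}\frac{\one_{n=0}-\Re\big(\Phi_\sigma(u+in)|a|^{-iu}e^{-in\arg a}\big)}{u^2+n^2}\,du.
\]
The $\sigma$-derivatives of $Z_p$ have mean zero. Hence $\partial_\sigma^j\varphi_p\ll|\xi|^2(\log p)^jp^{-2\sigma}$ for $j=1,2$, and Lemma \ref{decay} gives
\[
\partial_\sigma\Phi_\sigma(\xi)\ll\delta^{-1}|\xi|^2D(\xi),\qquad\partial_\sigma^2\Phi_\sigma(\xi)\ll\delta^{-2}(|\xi|^2+|\xi|^4)D(\xi).
\]
We may therefore differentiate twice under the integral, and \eqref{Dint} bounds $\mathcal M''$.

The part of $\mathcal M'$ with $n\ne0$ or $|u|>1$ is $O(\delta^{c-1})$. For real $u$ we have $\varphi_p(u)=\sum_k\binom{-iu/2}k^2p^{-2k\sigma}$. Thus $\Phi_\sigma(u)=\delta^{u^2/4}H(\sigma,u)$, where
\[
H(\sigma,u)=(\delta\zeta(1+2\delta))^{-u^2/4}\prod_p(1-p^{-2\sigma})^{-u^2/4}\varphi_p(u).
\]
This is analytic near $\sigma=1/2$ and entire in $u$, with $H(\sigma,u)=1+O(u^2)$ and $H(1/2,u)=H(u)$. So $u^{-2}\partial_\sigma\Phi_\sigma(u)=e^{-\lambda u^2/4}(H(u)/(4\delta)+O(1))$ for $|u|\le1$, and
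\[
c_a(\sigma)=\frac1{16\pi^2\delta}\int_{-1}^1e^{-\lambda u^2/4}H(u)|a|^{-iu}\,du+O(\delta^{c-1}).
\]
Now expand $H(u)|a|^{-iu}$ at $0$ and use $\int_{\mathbf R}u^{2k}e^{-\lambda u^2/4}du=2\sqrt\pi\,\frac{(2k)!}{k!}\lambda^{-k-1/2}$. The value of $b_1$ follows from $\binom{-iu/2}k^2=-u^2/(4k^2)+O(u^3)$ for $k\ge1$.
\end{proof}

\section{Comparison with the random model near the critical line}\label{s:compare}

The following proposition takes the place of a discrepancy bound. Its error term keeps the factor $\lambda^{-1/2}$ even when $h$ is bounded.

\begin{prop}\label{transfer}
Let $S$ be as in Lemma \ref{anti}. Let $\phi:\mathbf C^{d+1}\to\mathbf R$ be smooth, with spectrum in $\{|\xi_0|\le L,\ |\xi_1|,\dots,|\xi_d|\le\sqrt L\}$. Suppose that $|\nabla\phi(0)|\le1$ and that all second partial derivatives of $\phi$ are bounded in modulus by $\omega$. Then
\[
\E_T\,\phi(S)=\E\,\phi(S)+O\big(e^{-h^{1/5}}\lambda^{-1/2}\big).
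\]
\end{prop}

We first draw the consequences that we need. Fix a radial Schwartz function $\Psi\ge0$ on $\mathbf C$ with integral $1$ and spectrum in the unit disc, such that $\Psi>0$ on the closed unit disc.

\begin{cor}\label{balls}
Write $P^{(j)}=P^{(j)}(\sigma+it)$. For $w\in\mathbf C$ and $r\ge1/L$ we have
\begin{gather}
\E_T\,\omega(S)\ll\lambda^{-1/2},\label{b0}\\
\PT\big(\|P-w\|\le r\big)\ll r^2\lambda^{-1/2},\label{b1}\\
\PT\big(\|P-w\|\le2/L,\ \delta|P'|\le L^{-1/4}\big)\ll L^{-5/2}\lambda^{-1/2},\label{b2}\\
\E_T\big[W(\Re P-x_0)\,\one\{\textstyle\max_{1\le j\le d}|\delta^jP^{(j)}|\le1/h\}\big]\ll h^{-d/4}\lambda^{-1/2}.\label{b3}
\end{gather}
\end{cor}

\begin{proof}
For \eqref{b0}, replace $W$ by $W_0$ and use Proposition \ref{transfer} and Lemma \ref{anti}. For the rest take $Q_j=c\delta^jP^{(j)}$ and the test functions
\[
\phi_1=\sum_{n\in\mathbf Z}\Psi(L(z_0-w-2\pi in)),\qquad\phi_1\Psi(L^{1/4}z_1),\qquad W_0(\Re z_0-x_0)\prod_{j=1}^d\Psi(\sqrt Lz_j).
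\]
By Fourier inversion and Lemma \ref{decay}, their expectations are $O(\lambda^{-1/2})$ times $L^{-2}$, $L^{-5/2}$ and $L^{-d}$ respectively. Proposition \ref{transfer} applies to them after division by $CL^2$, with $x_0=\Re w$ for the first two. Larger discs are covered by discs of radius $1/L$.
\end{proof}

\subsection{Proof of Proposition \ref{transfer}}

Extend $X$ completely multiplicatively. For $F=\sum_{(k,l)=1}f_{k,l}X(k)\overline{X(l)}$ put $\|F\|_*=\sum|f_{k,l}|(kl)^{1/4}$. This norm is submultiplicative. Since $\E_T(k/l)^{it}\ll\min(1,\sqrt{kl}/T)$ for $k\ne l$,
\begin{equation}\label{wiener}
\E_TF=\E F+O(T^{-1/2}\|F\|_*).
\end{equation}
We shall place $\phi(S)$ between two functions of small norm.

Let $y_j=Y^{2^{-j}}$, and let $J$ be the least integer with $y_J\le h$. Then $J\asymp\log\log T$. Divide the primes into blocks $I_j=(y_j,y_{j-1}]$ for $1\le j<J$ and $I_J=[2,y_{J-1}]$.

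We rescale the variables, replacing $S$ by $(LP,\sqrt LQ_1,\dots,\sqrt LQ_d)\in\mathbf R^n$ with $n=2d+2$, and keep the names $\phi,\omega$. Now $\phi$ has spectrum in $[-1,1]^n$, its derivative bounds still hold, and $\omega(z+y)\ll\omega(z)(1+|y|^2)^{d+1}$. Let $\mathbf v_j$ be the contribution of $I_j$ to $S$, and let $S_j=\sum_{i>j}\mathbf v_i$.

A prime $p$ contributes a vector of mean zero and size $O(m_p)$, where $m_p=Lp^{-\sigma}+\sqrt Lp^{-1/2-\delta/4}$. So, for each fixed $A$,
\begin{equation}\label{expmom}
\E e^{A|\mathbf v_j|}\le e^{C_A\mu_j},\qquad\mu_j=1+\sum_{p\in I_j}\min(m_p,m_p^2).
\end{equation}
Let $K_j$ be the least even integer exceeding $C_1(\mu_1+\dots+\mu_j)+2^{j/2}$, where $C_1$ is large and independent of $\kappa$. Separating the primes at $\kappa h$ and using Chebyshev's bounds, we find
\begin{equation}\label{length}
\begin{split}
\sum_jK_j\log y_{j-1}&\ll\log Y+\sum_p\min(m_p,m_p^2)\log(ph)\\
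&\ll\log Y+L\log h\sum_{p\le\kappa h}p^{-\sigma}+L^2\sum_{p>\kappa h}\frac{\log p}{p^{2\sigma}}+\frac{L\log h}\delta\ll\kappa\log T,
\end{split}
\end{equation}
with implied constants independent of $\kappa$.

Let $\mathcal F$ be the class of smooth real functions $f$ such that $|\partial^\alpha f|\le3^{|\alpha|}\omega$ for $|\alpha|\ge2$, and $|\partial^\alpha f(0)|\le3^{|\alpha|}$ for all $\alpha$. It is preserved by $3^{-|\alpha|}\partial^\alpha$.

Take a Schwartz function $\varpi$ whose Fourier transform equals $1$ near $[-1,1]^n$ and is supported in $[-2,2]^n$. Then $\int|\partial^\alpha\varpi(y)|(1+|y|^2)^{d+1}dy\ll3^{|\alpha|}$, and $\partial^{\alpha+\alpha'}\phi=\partial^{\alpha'}\phi*\partial^\alpha\varpi$. Hence $c(\phi-\phi(0))\in\mathcal F$, and we may assume $\phi\in\mathcal F$. Likewise, replacing $W$ by $cW_0$ in $\omega$ gives a function $\omega_0\in\mathcal F$ with $\omega_0\asymp\omega$.

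For even $K\ge2$ define the polynomials
\[
e_K(y)=3\sum_{2k\le K}\frac{(3n|y|)^{2k}}{(2k)!},\qquad r_K(y)=C(1+|y|^2)^{d+1}\frac{(3n|y|)^K}{K!}.
\]
Bounding each odd power by its two neighbours shows that $\sum_{|\alpha|<K}3^{|\alpha|}|y^\alpha|/\alpha!\le e_K(y)$. For $f\in\mathcal F$, Taylor's theorem gives
\[
\Big|f(z+y)-\sum_{|\alpha|<K}\partial^\alpha f(z)\frac{y^\alpha}{\alpha!}\Big|\le\omega_0(z)r_K(y).
\]
Put $A_Jf=f(0)$ and $\mathcal E_J=0$, and define
\[
A_{j-1}f=\sum_{|\alpha|<K_j}A_j(\partial^\alpha f)\frac{\mathbf v_j^\alpha}{\alpha!},\qquad
\mathcal E_{j-1}=\mathcal E_je_{K_j}(\mathbf v_j)+(A_j\omega_0+\mathcal E_j)r_{K_j}(\mathbf v_j).
\]
By descending induction, for every $X$,
\begin{equation}\label{sandwich}
|f(S_j)-A_jf|\le\mathcal E_j\qquad(f\in\mathcal F).
\end{equation}
Since $L\le y_{j-1}$, the coordinates of $\mathbf v_j$ have $\|\cdot\|_*\ll y_{j-1}^2$. By \eqref{length} we obtain, for $f\in\mathcal F$ and small $\kappa$,
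\begin{equation}\label{norms}
\|A_0f\|_*+\|\mathcal E_0\|_*\le\prod_jy_{j-1}^{CK_j}\le T^{1/100}.
\end{equation}

It remains to bound $\mathcal E_0$. We have $A_j\omega_0+\mathcal E_j\le\omega_0(S_j)+2\mathcal E_j$. Uniformly in $K$, we also have $e_K(y)+2r_K(y)\le Ce^{C|y|}$ and $r_K(y)\le Ce^{-K}|y|^2e^{C|y|}$. Therefore
\begin{equation}\label{Ebound}
\mathcal E_0\le\sum_{j=1}^J\omega(S_j)D_j,\qquad D_j=C^je^{-K_j}|\mathbf v_j|^2\prod_{i\le j}e^{C|\mathbf v_i|}.
\end{equation}
Write $\|\cdot\|_2$ for the $L^2$ norm in the random model. If $C_1$ is large, \eqref{expmom} and H\"older's inequality give $\|D_j\|_2\ll\exp(-2^{j/2})\sum_{p\in I_j}m_p^2$. The last sum is always $O(h^3)$. When $2^j\le\sqrt h$, we have $j<J$ and the sum is $O(h^2e^{-\kappa\sqrt h/2})$. Thus in all cases
\begin{equation}\label{Dbound}
\|D_j\|_2\ll2^{-j}e^{-h^{1/5}}.
\end{equation}
Since $\log y_j\ge2^{-j}/\delta$ and $J\gg\lambda$, Lemma \ref{anti} gives $\E\,\omega(S_j)\ll j\lambda^{-1/2}$ for $1\le j\le J$. As $D_j$ and $S_j$ are independent, $\E\,\mathcal E_0\ll e^{-h^{1/5}}\lambda^{-1/2}$. The proposition now follows from \eqref{wiener}, \eqref{sandwich} and \eqref{norms}. \qed

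\section{Local estimates for $\zeta(s)$}\label{s:local}

In this section we control $\zeta(s)$ near $1/2+it$, for $T\le t\le2T$, by a single quantity $B(t)$. Put
\[
V(s)=\log|\zeta(s)e^{-P(s)}|,\qquad U(t)=\log\big(1+e^{V(1/2+it)}\big),
\]
\[
B_1(t)=1+\int_{\mathbf R}\Big(U(t+\delta y)+\big|P(\tfrac12+it+i\delta y)-P(\sigma+it)\big|\Big)\frac{dy}{(1+|y|)^{3/2}}.
\]
Let $B_2(t)$ be the least number in $\{1,2,4,\dots\}$ such that
\begin{equation}\label{nonconst}
\max_{1\le j\le d}\big|(R\delta)^jP^{(j)}(\tfrac12+R\delta+it)\big|>\frac1{Rh}
\end{equation}
holds for all powers of two $R\ge B_2(t)$ with $1/2+R\delta\le\sigma_0$. Finally put $B=B_1^2+B_2+\log h$.

\begin{prop}\label{Bmoment}
We have $\E_T\big[B^{100}\,W(\Re P(\sigma+it)-x_0)\big]\ll(\log h)^d\lambda^{-1/2}$.
\end{prop}

Before proving this, we explain what $B$ controls. For given $t$ we use the coordinate $w$ defined by $s=1/2+it+\delta w$. We put
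\[
g(w)=\zeta(s)e^{-P(\sigma+it)},\qquad\tilde a=ae^{-P(\sigma+it)},\qquad g_a=\frac{g-\tilde a}{\max(1,|\tilde a|)},
\]
and $\mathcal C=\{w:\Re w\ge1/4,\ |\Im w|\le4\Re w\}$.

\begin{lem}\label{pointwise}
\begin{enumerate}
\item For $w\in\mathcal C$, $R=\Re w$ and $j=1,2$,
\begin{gather}
P(s)-P(\sigma+it)\ll\sqrt RB_1,\qquad P^{(j)}(s)\ll\sqrt RB_1(R\delta)^{-j},\label{p1}\\
|\zeta(s)e^{-P(s)}-1|\le\exp(-\kappa hR+C\sqrt RB_1).\label{p2}
\end{gather}
\item The integral $I(t)$ of $|V(s)|$ over $\Re w\ge1/2$, $|\Im w|\le1$, with respect to area in $w$, is $O(B^3)$. It is $O(h^{-10})$ if $B\le h$.
\item Each of $g$ and $g_a$ has modulus at least $e^{-CB^2}$ at some point $1+iy$ with $|y|\le1/4$.
\end{enumerate}
\end{lem}

\begin{proof}
The Poisson kernel of $\Re w>0$ at a point of $\mathcal C$ is $\ll\sqrt R(1+|y|)^{-3/2}$, and each differentiation gains a factor $1/R$. Since $P$ is bounded and analytic, \eqref{p1} follows.

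The function $\frac{s-1}s(\zeta(s)e^{-P(s)}-1)Y^{s-1/2}$ is analytic and of polynomial growth in $\Re s\ge1/2$, because the Dirichlet series of $\zeta e^{-P}-1$ is supported on $n>Y$. The logarithm of its modulus is at most $U$ on the boundary, hence at most the Poisson integral of $U$ inside. This gives \eqref{p2}.

Let $\mathcal H$ be the Poisson integral of $t'\mapsto1+U(t')+|P(1/2+it')-P(\sigma+it)|$. For the same reason, if $G=g$ or $G=g_a$, the superharmonic function
\[
\mathcal V=\mathcal H-\log\big|G\cdot(s-1)/s\big|
\]
is nonnegative in $\Re w>0$. Suppose that $w^*\in\mathcal C$, $2\le\Re w^*\ll B$ and $\log|G(w^*)|\ge-CB$. Then $\mathcal V(w^*)\ll B$. A nonnegative superharmonic function dominates the Poisson integral of its values on any vertical line, so
\begin{equation}\label{super}
\int_{-1}^1\mathcal V(R+iy)\,dy\ll B^2\qquad(0<R\le\tfrac12\Re w^*).
\end{equation}
For $G=g$ we can take $w^*=CB$ with $C$ large, by \eqref{p1} and \eqref{p2}. Using \eqref{super} and \eqref{p1} for $R\le w^*/2$, and \eqref{p2} beyond, we get $I(t)\ll B^3$. If $B\le h$, we use \eqref{p2} throughout. This proves part 2.

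Part 3 follows from \eqref{super} with $R=1$, once we find $w^*$ for $g_a$. Take a power of two $R\in[CB,2CB]$. Suppose first that $1/2+R\delta\le\sigma_0$. On the disc $|w-R|\le R/2$, a branch of $\log g$ equals $P(s)-P(\sigma+it)+O(e^{-\kappa hR/4})$. By \eqref{nonconst} and Cauchy's inequalities, some $w'$ in this disc has $|g(w')/g(R)-1|\gg1/(Rh)$.

If $1/2+R\delta>\sigma_0$, take instead $R=10/\delta\ll B$. The same conclusion holds because $|(\zeta'/\zeta)(21/2+it)|\gg1$. In both cases $|g(R)|\ge e^{-CB}$, and one of $R,w'$ satisfies $|g-\tilde a|\gg\max(|\tilde a|,|g(R)|)/(Rh)$. Since $B\ge\log h$, this point serves as $w^*$.
\end{proof}

We use part 3 with the following standard consequence of Jensen's formula and the Borel--Carath\'eodory inequality (compare \cite[\S3.9]{Ti}).

\begin{lem}\label{factor}
Fix concentric discs $\mathcal D_1,\mathcal D_2,\mathcal D_3$ of strictly increasing radii, and let $M\ge1$. Suppose that $G$ is analytic with $|G|\le e^M$ on $\mathcal D_3$, and that $|G|\ge e^{-M}$ somewhere in $\mathcal D_1$. Then $G$ has $O(M)$ zeros $w_j$ in $\mathcal D_2$, and on $\mathcal D_1$ we have $G(w)=e^{\ell(w)}\prod_j(w-w_j)$ with $\ell$ analytic and $\ell\ll M$.
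\end{lem}

\subsection{Proof of Proposition \ref{Bmoment}}

The arithmetic input is the next lemma.

\begin{lem}\label{Umoment}
Let $\sigma_1=1/2+h_0/(2\log T)$ and $W_1(t)=W(\Re P(\sigma_1+it)-x_0)$. Then $\E_T[U^dW_1]\ll(\log\log T)^{-1/2}$.
\end{lem}

\begin{proof}
We use the notation of Section \ref{s:compare} with $\sigma=\sigma_1$, so that $\lambda\sim\log\log T$.

For even $k\ge2$ put $E_k(x)=\sum_{i\le k}x^i/i!$. Then $|e^{-x}E_k(x)-1|\le e^{5|x|-k}$. Also $E_k(x)\ge e^x$ for $x\le0$, and $E_k(x)\ge1$ for $x\ge0$. Treating $x\le0$, $0<x\le k/10$ and $x>k/10$ separately, we get
\[
\log E_k(x)\ge x-C(1+x^2)/k\qquad(x\in\mathbf R).
\]
Let $R_j$ be the contribution of $I_j$ to $2\Re P(1/2,X)$, and let $k_j$ be the least even integer exceeding $2^{j/2}$. Put $M=\prod_jE_{k_j}(-R_j)>0$, so that $\|M\|_*\le Y^C\le T^{1/100}$. On the critical line we have $2V\le\log(|\zeta|^2M)+C\sum_j(1+R_j^2)/k_j$. Therefore
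\[
U^d\ll1+\sum_jk_j^{-1}R_j^{2d}+|\zeta(\tfrac12+it)|^2M.
\]
Each $R_j$ is the real part of a bounded multiple of an admissible sum. So \eqref{b0} handles all terms but the last.

For the last term we use Selberg's twisted second moment (\cite[Lemma 4]{RS2}, letting $\sigma\to1/2$ there). For coprime $k,l\le T$ it states that
\[
\E_T\big[|\zeta(\tfrac12+it)|^2(k/l)^{it}\big]=\frac{\log T+c_0-\log kl}{\sqrt{kl}}+O\big(T^{-1/2+\varepsilon}\min(k,l)\big),
\]
with an absolute constant $c_0$. Estimating trivially when $kl>\sqrt T$, we obtain this formula for all coprime $k,l$ with error $O(T^{-1/20}(kl)^{1/4})$.

The product of Poisson kernels $\Pi_\alpha=e^{2\Re P(\alpha,X)}\prod_{p\le Y}(1-p^{-2\alpha})$ has Fourier coefficients $(kl)^{-\alpha}$. So, for a function $F\ge0$ of $(X(p))_{p\le Y}$,
\[
\E_T[|\zeta(\tfrac12+it)|^2F]=\E\big[F\,\Pi_{1/2}\,(\log T+c_0+\partial_\alpha\log\Pi_\alpha|_{\alpha=1/2})\big]+O(T^{-1/20}\|F\|_*).
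\]
The logarithmic derivative is $2\Re P'(1/2,X)+O(\log Y)$. By Mertens' theorem and $1+x\le e^x$, the main term is at most
\[
C\,\E\Big[F\exp\Big(2\Re P(\tfrac12,X)+\frac{\Re P'(1/2,X)}{\log T}\Big)\Big].
\]

Take all $Q_j=0$ and $F=M(A_0\omega_0+\mathcal E_0)$. Then $F\gg MW_1$ and $\|F\|_*\le T^{1/50}$. The product of $M$ and the last exponential factors as $\prod_jG_j$, where $G_j>0$ depends only on the block $I_j$. We have $\|G_j-1\|_2\ll2^{-j}$, by the bound for $e^{-x}E_k(x)-1$ and because $\sum_{p\in I_j}(\log p)^2/p\ll4^{-j}(\log T)^2$. In particular, all subproducts are bounded in $L^2$. By \eqref{sandwich}, \eqref{Ebound}, \eqref{Dbound} and independence,
\[
\E_T[|\zeta(\tfrac12+it)|^2MW_1]\ll T^{-1/50}+\sum_{j=0}^J2^{-j}\,\E\Big[\omega(S_j)\prod_{i>j}G_i\Big].
\]
The terms with $j>J/2$ contribute $O(2^{-J/2})=O((\log T)^{-1/2})$. In the other terms we may delete the factors with $i>J/2$ at the same cost. We then condition on the blocks with $i\le J/2$. The remaining primes have $\sum p^{-2\sigma_1}\gg\lambda$, so Lemma \ref{anti} gives $O(\lambda^{-1/2})$.
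\end{proof}

Now write $W_*(t)=W(\Re P(\sigma+it)-x_0)$. Since $P\ll Y$ and $U(t')\ll Y+\log(2+|t'|)$, the range $|y|>\sqrt T$ contributes $O(1)$ to $B_1$. For $|y|\le\sqrt T$ put $t'=t+\delta y$ and
\[
\Delta_1=P(\tfrac12+it')-P(\sigma_1+it'),\qquad\Delta_2=P(\sigma+it)-P(\sigma_1+it').
\]
We have $\sum_{p\le Y}p^{-1}\min(1,\delta(1+|y|)\log p)^2\ll\log(h+|y|)$. So, as functions of $t'$, both $\Delta_i$ are $O(\log(h+|y|))$ times sums admissible for $\sigma_1$. Moreover
\[
(U(t')+|\Delta_1|+|\Delta_2|)^{d/2}W_*(t)\ll\big(1+U(t')^d+|\Delta_1|^d+|\Delta_2|^d\big)W_1(t').
\]
By Lemma \ref{Umoment} and \eqref{b0}, the mean of the right side is $\ll(\log(h+|y|))^d\lambda^{-1/2}$. Here the shift of the interval costs only $O(Y^dT^{-1/2})$. H\"older's inequality in $y$ now gives
\begin{equation}\label{B1}
\E_T[B_1^{d/2}W_*]\ll(\log h)^d\lambda^{-1/2}.
\end{equation}

If $B_2=2R\ge2$, then $1/2+R\delta\le\sigma_0$ and \eqref{nonconst} fails at $R$. Put $\widetilde W=W(\Re P(1/2+R\delta+it)-x_0)$. By \eqref{p1}, $W_*\ll RB_1^2\widetilde W$. We use the Cauchy--Schwarz inequality, \eqref{B1}, and \eqref{b3} on the line $1/2+R\delta$, noting that $\lambda\ll R\log(1/(R\delta))$. This gives
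\[
\E_T[W_*\one_{B_2=2R}]\ll\big(\E_T[\widetilde W\one_{B_2=2R}]\big)^{1/2}\big(R\,\E_T[B_1^2W_*]\big)^{1/2}\ll R^{1-d/8}(\log h)^d\lambda^{-1/2}.
\]
Since $d=1000$, this and \eqref{B1} prove the proposition. \qed

\section{The $a$-values of $\zeta(s)$ for large $h$}\label{s:main}

Fix a smooth function $0\le\chi\le1$ with $\chi(x)=1$ for $x\ge1$ and $\chi(x)+\chi(-x)=1$. Put $x(s)=\Re P(s)-\log|a|$. We first evaluate the integral in Littlewood's lemma.

\begin{prop}\label{jensen}
With $s=\sigma+it$,
\[
\E_T\log|\zeta(s)-a|=\mathcal M(\sigma)+\E_T[\chi(x(s))V(s)]+O(L^{-2}\lambda^{-1/2}).
\]
\end{prop}

\begin{proof}
Let $\Lambda_L$ be the convolution of $\Lambda(z)=\log|e^z-1|$ with $L^2\Psi(Lz)$. By Jensen's formula,
\begin{equation}\label{L1}
0\le\Lambda_L(z)-\Lambda(z)\ll\log^+\frac1{L\|z\|}+(1+L\|z\|)^{-4}.
\end{equation}
Write $x=\Re z$. The function $\Lambda(z)-\int_{-\infty}^x\chi$ is periodic in $\Im z$, has only logarithmic singularities, and decays exponentially in $|x|$. It follows that
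\begin{equation}\label{L2}
\Lambda_L-x^+\ll W(x)\log L,\qquad|\nabla\Lambda_L-(\chi(x),0)|+|\nabla^2\Lambda_L|\ll L^4W(x).
\end{equation}

From now on let $z=P(\sigma+it)-\log a$. Proposition \ref{transfer} replaces $\E_T\Lambda_L(z)$ by $\E\Lambda_L(P(\sigma,X)-\log a)$, with an acceptable error. The tail $\log\zeta(\sigma,X)-P(\sigma,X)$ is independent of $P$ and has mean zero. Its second and fourth moments are $O(e^{-\kappa h})$. By Taylor's theorem, \eqref{L2} and Lemma \ref{anti}, adding it costs $O(L^4e^{-\kappa h}\lambda^{-1/2})$. Finally \eqref{L1} and Proposition \ref{smooth} allow us to replace $\Lambda_L$ by $\Lambda$. Thus
\[
\E_T\Lambda_L(z)=\mathcal M(\sigma)-\log|a|+O(L^{-2}\lambda^{-1/2}).
\]
Put $F(t)=\zeta(\sigma+it)/a-1$, $V=V(\sigma+it)$ and $\mathcal R=\log|F|-\Lambda_L(z)-\chi(x)V$. It remains to show that $\E_T|\mathcal R|\ll L^{-2}\lambda^{-1/2}$.

\emph{The exceptional set.} Let $\Theta_0=|V|+\big|\log|F|-x^+\big|$ and $\Theta=\Theta_0+B$. Note that $\log|g_a(1+iy)|=\log|F(t+\delta y)|-x^+$. By Lemma \ref{pointwise}, we can apply Lemma \ref{factor} to $g$ and $g_a$ with $M=CB^2$, on the discs of radii $1/4,1/2,3/4$ about $w=1$. Together with \eqref{p1}, this gives
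\[
\int_{-1/4}^{1/4}\big(W(x)\Theta_0^{49}\big)(t+\delta y)\,dy\ll\big(W(x)B^{99}\big)(t).
\]
Averaging over $t$ and using Proposition \ref{Bmoment}, we get
\begin{equation}\label{Theta}
\E_T[W(x)\Theta^{49}]\ll(\log h)^d\lambda^{-1/2}.
\end{equation}

We always have $\mathcal R\ll\Theta$. If $|x|>2\Theta+2$, then $\log|F|=x^++\chi(x)V+O(e^{-|x|/2})$, so that $\mathcal R\ll W(x)\log L$. Hence $\mathcal R\ll W(x)\Theta^3$ in all cases. By \eqref{Theta}, the set where $\Theta>L^{1/10}$ contributes $O(L^{-4}\lambda^{-1/2})$.

\emph{The remaining set.} Let $\Theta\le L^{1/10}$. By \eqref{p2}, $\zeta=e^P(1+O(h^{-10}))$ on $|w-1|\le1/2$. So \eqref{L1} and \eqref{L2} give
\[
\mathcal R\ll h^{-6}W(x)+(1+L\|z\|)^{-4}+\log^+\frac1{L|F|}.
\]
The first two terms are acceptable by \eqref{b0} and \eqref{b1}. The third is at most $L^{1/10}$, and it vanishes unless $|F|\le1/L$, in which case $\|z\|\le2/L$. By \eqref{b2}, we may discard those $t$ with $\delta|P'(\sigma+it)|\le L^{-1/4}$.

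Let $\mathcal S$ be the set of $t$ that are left, so that $\Theta\le L^{1/10}$, $|F|\le1/L$ and $\delta|P'|>L^{-1/4}$. For $t\in\mathcal S$ we have $|F'(t)|\ge L^{-1/4}/(2\delta)$. So the open interval $\mathcal I_t$ with centre $t$ and radius $1/(L|F'(t)|)$ has length at most $4\delta L^{-3/4}$. On it, \eqref{p1} gives $F''\ll\delta^{-2}L^{1/10}$, and hence $|F'-F'(t)|\le|F'(t)|/2$.

It follows that $|F|\le3/L$ and $\|z\|\le4/L$ on $\mathcal I_t$, and that $|F(t')-F(t'')|\ge\frac12|F'(t)||t'-t''|$ there. The last inequality implies
\[
\int_{\mathcal I_t}\log^+\frac1{L|F|}\ll|\mathcal I_t|.
\]
Every compact subset of $\mathcal S$ is covered by finitely many $\mathcal I_t$ with no point in more than two of them. So the integral over $\mathcal S$ is $\ll1+T\,\PT(\|z\|\le4/L)$, and \eqref{b1} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\ell_a(\sigma')=\log|1-a|$ for $a\ne1$, and $\ell_1(\sigma')=-\sigma'\log2$. Littlewood's lemma, with the usual bound for the argument \cite[\S\S9.4, 9.9]{Ti}, gives
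\[
2\pi\sum_{T<\gamma_a<2T}(\beta_a-\sigma')^+=\int_T^{2T}\log|\zeta(\sigma'+it)-a|\,dt-T\ell_a(\sigma')+O(\log T)
\]
uniformly for $1/2\le\sigma'\le1$.

Let $f$ be smooth and nondecreasing, rising from $0$ to $1$ on one of the intervals $[\sigma-\delta/L,\sigma]$ and $[\sigma,\sigma+\delta/L]$, with $f''\ll(L/\delta)^2$. We multiply by $f''(\sigma')$ and integrate. The parameters $L$ and $\lambda$ change only by bounded factors on these intervals. So Propositions \ref{jensen} and \ref{smooth} give
\begin{equation}\label{weighted}
\sum_{T<\gamma_a<2T}f(\beta_a)=c_a(\sigma)T+\frac1{2\pi}\iint f''\chi(x)V+O(E),\qquad E=\frac T{\delta L\sqrt\lambda}.
\end{equation}
The double integral is over $s=\sigma'+it$ with $\sigma'>1/2$ and $T\le t\le2T$.

The Laplacian of $V$ in this region is $2\pi$ times the counting measure of the zeros of $\zeta$. Also $V$ decays exponentially as $\sigma'\to\infty$. We insert a smooth cutoff in $t$, which alters the integrand only within distance $1$ of $T$ and $2T$. There $\iint|V|\ll Y$, and the derivatives of $f\chi(x)$ of order at most two are $O(Y^2)$. Since $x(s)$ is harmonic, we obtain
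\[
2\pi\sum_{T<\gamma<2T}f(\beta)\chi(x(\rho))=\iint V\big(f''\chi(x)+2f'\chi'(x)\Re P'+f\chi''(x)|P'|^2\big)+O(Y^3).
\]
By \eqref{p1}, the last two terms in the bracket are $\ll L\delta^{-2}B(t)^2W(x(\sigma+it))$ at all points $1/2+it+\delta w$ with $\Re w\ge1/2$ and $|\Im w|\le1$. By part 2 of Lemma \ref{pointwise} and Proposition \ref{Bmoment}, they contribute
\[
\ll TL\delta^{-1}\,\E_T\big[W(x(\sigma+it))B^2I\big]\ll TL\delta^{-1}h^{-9}\lambda^{-1/2}\ll E.
\]
Hence \eqref{weighted} becomes
\begin{equation}\label{exact}
\sum_{T<\gamma_a<2T}f(\beta_a)=c_a(\sigma)T+\sum_{T<\gamma<2T}f(\beta)\chi(x(\rho))+O(E).
\end{equation}
The sum over zeros lies between $0$ and $N(1/2+\delta/2;T,2T)$. The two choices of $f$ now give the two inequalities.

Finally, Selberg's density theorem \cite[Theorem 9.19(C)]{Ti} states that $N(\sigma';T,2T)\ll T^{1-(\sigma'-1/2)/4}\log T$ for $1/2\le\sigma'\le1$. So $N(1/2+\delta/2;T,2T)\ll T\delta^{-1}he^{-h/8}$, which is $O(E)$ when $h\ge5\log\log\log T$.
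\end{proof}

\section{The $a$-values of $\zeta(s)$ for bounded $h$}\label{s:small}

In this section we prove Theorem \ref{small}. We fix $\delta=h_0/\log T$ and $\sigma=1/2+\delta$, so that $\lambda\sim\log\log T$. We estimate $N_a(1/2+\eta\delta;T,2T)$ for $0<\eta\le1$.

Write $x=x(\sigma+it)$, so that $|\tilde a|=e^{-x}$. For $K\ge1/2$ we have $W(x/K)\ll\sum_{j\in\mathbf Z}W(j/K)W(x-j)$. Hence Proposition \ref{Bmoment} gives
\begin{equation}\label{wide}
\E_T[B^{100}W(x/K)]\ll K\lambda^{-1/2}.
\end{equation}

We also need a bound for $g$ across the critical line. For fixed $r$,
\begin{equation}\label{across}
\log|g(w)|\le C_rB\qquad(|w|\le r).
\end{equation}
Indeed, on the right half of $|w|\le r+1$ we have $\log^+|g|\le\mathcal H+1$, with $\mathcal H$ as in the proof of Lemma \ref{pointwise}. The integral of $\mathcal H$ over this half-disc is $O_r(B_1)$. The functional equation gives $|g(-\bar w)|\ll_r|g(w)|$ there. Now \eqref{across} follows from the sub-mean value inequality. Thus Lemma \ref{factor} applies to $g$ and $g_a$, with $M\ll B^2$, on fixed discs about $0$ of radii at least $2$.

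\subsection{The upper bound}

Put $K=\log(2/\eta)$. Let $n(t)$ count the roots of $g=\tilde a$ with $|w|\le2$ and $\Re w>\eta$. Let $n_0(t)$ count the zeros of $g$ with $|w|\le3$ and $\Re w>\eta/2$. Then $n(t)\ll B^2$, and $n(t)=0$ if $x<-CB$ by \eqref{across}.

Let $w_1,\dots,w_k$ be the zeros of $g$ in $|w|\le4$, so that $k\ll B^2$. Let $\Omega$ be the union of the open discs of radius $\eta/(4k+4)$ about them. If $x>CB^3K$ with $C$ large, Lemma \ref{factor} shows that $|g|>|\tilde a|$ on $\{|w|\le3\}\setminus\Omega$. Each component of $\Omega$ has diameter less than $\eta/2$. So Rouch\'e's theorem gives $n(t)\le n_0(t)$ in this case. In all cases, therefore,
\[
n(t)\le n_0(t)+CB^2\one_{|x|\le CB^3K}\le n_0(t)+CB^8W(x/K).
\]
Integrating over $t$ and using \eqref{wide}, we find
\[
N_a(\tfrac12+\eta\delta;T,2T)-N_a(\tfrac12+\delta;T,2T)\ll\frac1\delta\int_T^{2T}n(t)\,dt\ll N\big(\tfrac12+\tfrac{\eta\delta}2;T,2T\big)+\frac{TK}{\delta\sqrt\lambda}.
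\]
Theorems \ref{main} and \ref{expansion} give the same bound for $N_a(1/2+\delta;T,2T)$. Together with the trivial bound $O(T\log T)$, this proves the upper bound.

\subsection{The lower bound}

Now put $K=\min\{\frac19\log(1/\eta),\frac12\sqrt\lambda\}$. If $K$ is bounded, the lower bound follows by monotonicity from Theorems \ref{main} and \ref{expansion}, applied with a large fixed $h$. So we assume $K\ge K_0$. We shall choose large constants $B_0$, $\tau$ and $K_0$, in this order.

We first find many $t$ at which the argument of the Euler product increases substantially. Put
\[
v^2=\frac12\sum_{p\le Y}\frac{|p^{-i\tau\delta}-1|^2}{p^{2\sigma}},\qquad Z=\frac1v\Im\big(P(\sigma+i\tau\delta,X)-P(\sigma,X)\big).
\]
As $T\to\infty$, we have $v^2\to\int_0^{\kappa h_0}(1-\cos\tau y)e^{-2y}\,dy/y=\log\tau+O(1)$. Also $Z=2\Im Q$ with $Q$ admissible.

By Lindeberg's theorem, $\Re P(\sigma,X)/\sqrt{\lambda/2}$ and $Z$ converge jointly to independent standard normal variables; their covariance is $O_\tau(\lambda^{-1/2})$. For fixed real $\xi$ and $|u|\le1$, \eqref{basic} gives $\E e^{iu\Re P+i\xi Z}\ll_\xi e^{-c\lambda u^2}$. By Fourier inversion and dominated convergence,
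\[
\sqrt{\pi\lambda}\;\E\big[W_0(\Re P-x_0)e^{i\xi Z}\big]=e^{-x_0^2/\lambda}e^{-\xi^2/2}\int_{\mathbf R}W_0+o(1)
\]
uniformly for $|x_0|\le2\sqrt\lambda$. So $Z$ is still asymptotically standard normal under the weight $W_0(\Re P-x_0)$. By Lemma \ref{anti}, its first three weighted moments converge as well.

The polynomial $q(y)=(y-\frac12)(y+1)^2$ has Gaussian mean $1$, and $q(y)\le0$ for $y\le1/2$. Since $h_0$ is large, Proposition \ref{transfer} gives $\E_T[W_0(x-j)q(Z)]\gg\lambda^{-1/2}$ for $K\le j\le2K$. By \eqref{b0}, $\E_T[W_0(x-j)q(Z)^2]\ll\lambda^{-1/2}$. The Cauchy--Schwarz inequality now gives
\[
\E_T[W_0(x-j)\one_{Z>1/2}]\gg\lambda^{-1/2},
\]
with a constant independent of $\tau$. We sum over the integers $j\in[K,2K]$. The sum of the weights is bounded, and it is $O(K^{-1}W(x/K))$ for $x\notin[K/2,3K]$. So by \eqref{wide}, for large $K_0$,
\[
\PT\big(K/2\le x\le3K,\ Z>1/2\big)\ge cK\lambda^{-1/2},
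\]
with $c$ independent of $\tau$.

Again by \eqref{wide}, $\PT(|x|\le4K,\ B>B_0)\ll B_0^{-1}K\lambda^{-1/2}$. If $B(t)\le B_0$, the Poisson integral for $P$ shows that $x$ changes by $O_{B_0,\tau}(1)\le K$ when $t$ is replaced by $t+\tau\delta$. So we can fix $B_0$, independently of $\tau$, such that the set $\mathcal T$ of $t\in[T,2T-\tau\delta]$ with
\[
K/2\le x\le3K,\qquad Z>1/2,\qquad B(t)\le B_0,\qquad B(t+\tau\delta)\le B_0
\]
has measure $\gg TK\lambda^{-1/2}$.

We claim that for each $t\in\mathcal T$ there is a root of $g=\tilde a$ with $\Re w>\eta$ and $-1\le\Im w\le\tau+1$. By \eqref{p2} there is $R_0=O(B_0)$ such that $|\zeta e^{-P}-1|\le1/2$ at all points of $\mathcal C\cup(\mathcal C+i\tau)$ with $\Re w\ge R_0$.

Apply Lemma \ref{factor} at $t$ and at $t+\tau\delta$. Choosing ordinates away from those of the zeros, we find $y_1\in[-1,1]$ and $y_2\in[\tau-1,\tau+1]$ with the following property: on each segment $[0,R_0]+iy_k$ we have $|g|\gg_{B_0,\tau}1$, and $\arg g$ varies by $O_{B_0}(1)$. Choose $\eta'\in[\eta,2\eta]$ with $g\ne\tilde a$ on the line $\Re w=\eta'$. We apply the argument principle to the rectangle
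\[
\eta'\le\Re w\le R_0+\tau,\qquad y_1\le\Im w\le y_2.
\]

Along the bottom, right and top sides we have $|g|\gg_{B_0,\tau}1$. On the part with $\Re w\ge R_0$, $\arg g$ follows $\Im P$ up to $O(1)$. By \eqref{p1}, the total change of $\arg g$ along these three sides is therefore $vZ+O_{B_0}(1)$. We fix $\tau$ so large that this is at least $4\pi$. Since $|\tilde a|\le e^{-K_0/2}$, the change of $\arg(g-\tilde a)$ along them is at least $3\pi$ when $K_0$ is large.

For the left side we use the functional equation. It gives $\Re(\zeta'/\zeta)(1/2+it')=-\frac12\log(t'/2\pi)+O(1/t')$ away from the zeros. Hence $\Re(g'\bar g)+|g|^2\le0$ on $\Re w=0$, $y_1\le\Im w\le y_2$. By \eqref{across}, this function has gradient $O_{B_0,\tau}(1)$ near that segment. So on the left side of the rectangle
\[
\Re(g'\bar g)\le-|g|^2+O_{B_0,\tau}(\eta).
\]
We have $\eta\le e^{-9K}$ and $|\tilde a|^2\ge e^{-6K}$. For large $K_0$ it follows that $\Re(g'/g)<0$ wherever $|g|\ge|\tilde a|$ on this side.

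Thus, as $w$ moves down the left side, $g/\tilde a$ can cross the ray $(1,\infty)$ only counterclockwise. A continuous branch of $\arg(g/\tilde a-1)$ therefore passes through multiples of $2\pi$ only upwards, and its total change is at least $-2\pi$. The winding number of $g-\tilde a$ is positive, which proves the claim.

A given $a$-value arises in this way from a set of $t$ of measure at most $(\tau+2)\delta$. Only $O(\log T)$ of the $a$-values found have ordinates outside $(T,2T)$. Hence
\[
N_a(\tfrac12+\eta\delta;T,2T)\gg\frac{TK}{\delta\sqrt\lambda},
\]
and Theorem \ref{small} is proved. \qed

\begin{thebibliography}{LLR}
\bibitem[AB]{AB} L.-P. Arguin and E. Bailey, \emph{Large deviation estimates of Selberg's central limit theorem and applications}, arXiv:2202.06799.
\bibitem[BJ]{BJ} V. Borchsenius and B. Jessen, \emph{Mean motions and values of the Riemann zeta function}, Acta Math. 80 (1948), 97--166.
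\bibitem[Go]{Go} R. Goulden, \emph{Gram's law for moving targets of the Riemann zeta-function}, arXiv:2611.23332.
\bibitem[HL]{HL} J. Ha and Y. Lee, \emph{The $a$-values of the Riemann zeta function near the critical line}, arXiv:1711.08928.
\bibitem[Ha]{Ha} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.
\bibitem[He]{He} D. A. Hejhal, \emph{On a result of Selberg concerning zeros of linear combinations of $L$-functions}, Int. Math. Res. Not. (2000), 551--577.
\bibitem[LL]{LL} Y. Lamzouri and Y. Lee, \emph{The number of zeros of linear combinations of $L$-functions near the critical line}, arXiv:2010.10490.
\bibitem[LLR]{LLR} Y. Lamzouri, S. Lester and M. Radziwi\l\l, \emph{Discrepancy bounds for the distribution of the Riemann zeta-function and applications}, arXiv:1402.6682.
\bibitem[Le]{Le} Y. Lee, \emph{Discrepancy bounds for the distribution of $L$-functions near the critical line}, arXiv:2304.03415.
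\bibitem[RS1]{RS1} M. Radziwi\l\l\ and K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. 202 (2015), 1029--1068.
\bibitem[RS2]{RS2} M. Radziwi\l\l\ and K. Soundararajan, \emph{Selberg's central limit theorem for $\log|\zeta(1/2+it)|$}, arXiv:1509.06827.
\bibitem[Sel]{Sel} A. Selberg, \emph{Old and new conjectures and results about a class of Dirichlet series}, Proceedings of the Amalfi Conference on Analytic Number Theory, Univ. Salerno, 1992, 367--385.
\bibitem[Ti]{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford, 1986.
\bibitem[Ts]{Ts} K.-M. Tsang, \emph{The distribution of the values of the Riemann zeta-function}, Ph.D. thesis, Princeton University, 1984.
\end{thebibliography}
\end{document}
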